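# How explosive can an Achlioptas process be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riordan and Warnke proved that the phase transition of every $\ell$-vertex rule is continuous. We determine the optimal modulus of continuity. In a window of $h=o(n)$ steps, the largest component that can emerge from much smaller ones has order $n/(\log\log(n/h))^{1/(\ell-2)}$. No rule does better, and some rule attains this order. We also find the optimal order of the second largest component, and the sharp threshold on the number of choices for the jump proposed by Achlioptas, D'Souza and Spencer. For the product rule we prove a much stronger, power-law, bound.

## 1. Introduction

We use the model of [7]. An *$\ell$-vertex rule* starts from the empty graph $G(0)$ on $[n]$. At each step it is offered a tuple $(v_1,\dots,v_\ell)$ of independent uniform vertices and adds a set of edges between them. This set must be nonempty if the $v_i$ lie in $\ell$ distinct components. The choice may depend on $n$, on the history and on private randomness. Loops and repeated edges have no effect.

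A rule is *merging* if, for every $\varepsilon>0$, any two components of size at least $\varepsilon n$ are joined in the next step with probability at least $\varepsilon^\ell$. A *pair rule* always adds exactly one of the pairs $v_1v_2,v_3v_4,\dots$, where $v_{\ell-1}v_\ell$ is also allowed if $\ell$ is odd. Pair rules are merging. For $\ell=2r$ they are the Achlioptas processes with $r$ choices.

Let $L_i(m)$ be the size of the $i$th largest component of $G(m)$, and put $L=L_1+\dots+L_{\ell-1}$. Let $N_{\ge k}$ count the vertices in components of size at least $k$. Let $R_k$ count those among them that lie outside the $\ell-1$ largest components. Put $S_q=\sum_C|C|^q$, summing over components. Logarithms are natural, and "whp" means with probability tending to 1 as $n\to\infty$.

### Previous results

Based on simulations, Achlioptas, D'Souza and Spencer [1] proposed that under the *product rule* $L_1$ grows from $\sqrt n$ to $n/2$ within $2n^{2/3}$ steps. This rule adds the pair that minimizes the product of the two component sizes.

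Riordan and Warnke [6, 7] disproved this. For fixed $\ell$, whp $L_1$ does not grow from $o(n)$ to $\delta n$ in $o(n)$ steps. Their proof shows that such growth takes at least $n/\exp\exp(O(\delta^{-(\ell-1)}))$ steps. For merging rules they obtain $\max_mL_2(m)=O(n/(\log\log n)^{1/(\ell-1)})$. To my knowledge these are the best bounds of their kind, both for general rules and for the product rule.

Bounded-size rules are known to behave like the Erdős–Rényi process [8, 9]. For the product rule and its relatives, power laws have been obtained from simulations or scaling assumptions [2, 3, 5]. If $\ell\to\infty$, discontinuous transitions are possible [6, 10].

### New results

Put
$$\omega(x)=\left(\frac{36\ell^2}{\log\log x}\right)^{1/(\ell-2)}.$$

**Theorem 1.** *Let $\ell=\ell(n)\ge3$. For every $\ell$-vertex rule, whp the following hold for all integers $m\ge0$, $3\le K\le n$ and $1\le h\le n/3$:*
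$$R_K(m)\le\omega(K)n,\qquad L(m+h)-L(m)\le\omega(n/h)n.$$
*In particular, $L_1(m+h)\le(\ell-1)L_1(m)+\omega(n/h)n$. If $\ell$ is fixed and the rule is merging, then whp also, for all such $m$ and $h$,*
$$L_2(m)\le(\ell+1)\omega(n)n,\qquad L_1(m+h)-L_1(m)\le(\ell+2)\omega(n/h)n.$$

This implies the main theorem of [7] and improves the exponent from $1/(\ell-1)$ to $1/(\ell-2)$. Both the new exponent and the double logarithm are optimal.

**Theorem 2.** *Fix $\ell\ge3$ and $0<\eta<1$. There is $c>0$ such that the following hold.*

*(a) If $\log n\le h=o(n)$, there is a pair rule for which whp some $m$ satisfies*
$$L_1(m)\le \frac n{h^{1-\eta}},\qquad L_1(m+h)\ge\frac{cn}{(\log\log(n/h))^{1/(\ell-2)}}.$$

*(b) There is a pair rule for which whp both $\max_mL_2(m)$ and $\max_m(L_1(m+1)-L_1(m))$ are at least $cn/(\log\log n)^{1/(\ell-2)}$.*

Thus, with two choices, the most that can be reached from $L_1\le\sqrt n$ in $2n^{2/3}$ steps is $\Theta(n/\sqrt{\log\log n})$. The worst-case single-step jump and the worst-case second component have the same order.

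We can also say how many choices the jump proposed in [1] requires.

**Theorem 3.** *Fix $\theta,\eta\in(0,1)$ and put $\ell_*=\log\log\log n/\log(1/\theta)$. Let $\mathcal J$ be the event that $L_1(m)\le\sqrt n$ and $L_1(m+\lfloor2n^{2/3}\rfloor)\ge\theta n$ for some $m$.*

*(a) If $3\le\ell\le(1-\eta)\ell_*$, then $\mathbb P(\mathcal J)\to0$ for every $\ell$-vertex rule.*

*(b) If $\ell\ge(1+\eta)\ell_*$, then $\mathbb P(\mathcal J)\to1$ for some pair rule.*

The product rule is far from extremal. Let $x_i$ be the size of the component of $v_i$. Call a rule *frugal* if it adds at most one edge per step, and joins two distinct components by $v_iv_j$ only when
$$x_ix_j\le(x_1\cdots x_\ell)^{2/\ell}.$$
The product rule with any number of choices is frugal. So are "join the two smallest" and the rule of [2], which joins the smaller of the first two components to the smaller of the last two.

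**Theorem 4.** *For each fixed $\ell\ge3$ there is $\alpha>0$ such that, for every frugal rule, whp*
$$N_{\ge K}(m)\le2K^{-\alpha}n\quad\text{for all $m$ and all integers }1\le K\le\min\{n/L_1(m),\,n^{1/(3\ell)}\},\tag{1}$$
*and*
$$L_1(m+h)\le5n\left(\frac{L_1(m)+h}{n}\right)^{\alpha/(3\ell)}\quad\text{for all }m,h\ge0.\tag{2}$$

So in the window of [1] the product rule reaches only $n^{1-c}$, for some $c>0$. Moreover, if $L_1(\lfloor tn\rfloor)/n$ converges in probability to a function $\rho(t)$ with critical point $t_c$, then $\rho(t_c+\varepsilon)\le5\varepsilon^{\alpha/(3\ell)}$. We neither assume nor prove that this limit exists.

**The idea behind Theorems 1–3.** Suppose $\delta n$ vertices lie in components of size about $k$. A rule can postpone their coalescence for about $n/(k\delta^{\ell-1})$ steps. The proof in [7] counts the components that are never offered in this time. But to grow substantially, a component must be offered *together with another large component*, and this happens only about $\delta^{-(\ell-2)}$ times. So a fraction $\exp(-O(\delta^{-(\ell-2)}))$ is left behind at each scale. We construct a rule that loses essentially no more than this.

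Throughout, $n$ is large. We use the standard inequalities of Chernoff, Azuma and McDiarmid.

## 2. Proof of Theorem 1

The first lemma is a form of the sprinkling argument of [7].

**Lemma 5.** *Let $V$ be a union of at most $Tu^\ell/2$ components of $G(m)$. With conditional probability at least $1-e^{-Tu^\ell/8}$, all but at most $un$ vertices of $V$ lie in at most $\ell-1$ components of $G(m+T)$. If the rule adds $v_1v_2$ whenever both ends lie in $V$, the same holds with $\ell$ replaced by $2$.*

*Proof.* While the conclusion fails, exposing the $v_i$ one at a time shows that, with probability at least $u^\ell$, they all lie in $V$ and in distinct components. The number of components meeting $V$ then decreases. This can happen fewer than $Tu^\ell/2$ times, so Chernoff's bound applies. For the last statement use only $v_1$ and $v_2$. ∎

Fix a real $x\in[3,n]$ with $\delta:=\omega(x)<1$, since otherwise the corresponding bounds are trivial. Put
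$$\Lambda=\ell^2\delta^{2-\ell}=\tfrac1{36}\log\log x,\qquad b=e^{-34\Lambda},\qquad K_*=b^{-2/b}.$$
Then $9\le\ell^2\le\Lambda\le\log\log n$. Also $\log\log K_*=34\Lambda+\log(68\Lambda)\le35\Lambda$, so $K_*\le x^{1/5}$. For $\delta\le w\le1$ we have
$$\ell^2/w\le\ell^2w^{2-\ell}\le\Lambda,\qquad w^\ell\ge\Lambda^{-3}\ge b.$$

**Lemma 6.** *Let $\delta\le w\le1$, $1\le k\le b^2n^{1/5}$ and $T=\lceil bn/k\rceil$. If $R_k(m)\le wn$, then with conditional probability at least $1-\exp(-n^{2/5})$,*
$$R_{k/b^2}(m+T)\le(w-b)n.$$

*Proof.* Note that $R_k$ is the minimum of $N_{\ge k}$ over all ways of deleting at most $\ell-1$ components.

In $G(m)$, let $\Gamma$ be the union of the $\ell-1$ largest components, and let $W$ be the union of the other components of size at least $k$. Call the remaining components *dust*. The dust components hit by the next $T$ tuples contain at most $\ell kT\le2\ell bn$ vertices. All other dust components stay unchanged.

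Put $s=16n/(Tw^{\ell-1})$, and let $W_0$ be the union of the components in $W$ of size at most $s$. Note that $Tw^\ell\ge b^2n/k\ge n^{4/5}$.

*Case 1: $|W_0|\le wn/(2\ell)$.* The set $\Gamma\cup(W\setminus W_0)$ consists of at most $\ell+Tw^\ell/16\le Tw^\ell/8$ components. Apply Lemma 5 with $u=(1-1/\ell)w$, so that $u^\ell\ge w^\ell/4$. With the required probability,
$$R_k(m+T)\le(1-1/\ell)wn+\frac{wn}{2\ell}+2\ell bn\le(w-b)n.$$

*Case 2: $|W_0|>wn/(2\ell)$.* Form a graph $H$ from $G(m)$ by adding all edges inside each of the next $T$ tuples and then deleting $\Gamma$. This graph does not depend on the rule's next $T$ decisions.

Fix a component $C\subseteq W_0$ of $G(m)$. A given tuple has one entry in $C$ and another in $W$ with probability at most $\ell^2sw/n\le16\Lambda/T$. So with probability at least $e^{-32\Lambda}$ there is no such tuple.

Call a dust component *adjacent* if it shares a tuple with $C$. The expected number of such incidences is at most $\ell^2Ts/n\le16\Lambda^2$. This gives two estimates.

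- The probability that some adjacent component is hit by a second tuple is at most $16\Lambda^2\cdot\ell kT/n\le32\ell\Lambda^2b$.
- By Markov's inequality, the adjacent components have total size greater than $s$ with probability at most $\ell^2kT/n\le2\ell^2b$.

These two bounds sum to less than $e^{-32\Lambda}/2$. Hence, with probability at least $e^{-32\Lambda}/2$, the component of $H$ containing $C$ consists of $C$ and its adjacent components and has size at most $2s$.

Let $X$ count the vertices of $W$ in components of $H$ of size at most $2s$. Then
$$\mathbb EX\ge \frac{wn}{4\ell}e^{-32\Lambda}\ge(2\ell+2)bn.$$
Changing one tuple changes $X$ by at most $2s\ell\le32\Lambda^2k/b<k/b^2\le n^{1/5}$. Since $T\le n$ and $b^2\ge n^{-1/5}$, McDiarmid's inequality gives $X\ge(2\ell+1)bn$ with the required probability.

In $G(m+T)$, each vertex counted by $X$ is either connected to $\Gamma$ or lies in a component of size at most $2s<k/b^2$. Deleting the at most $\ell-1$ components that meet $\Gamma$ gives
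$$R_{k/b^2}(m+T)\le wn-X+2\ell bn\le(w-b)n.\qquad∎$$

*Proof of Theorem 1.* At times $m<T$ we trivially have $R_{k/b^2}(m)\le\ell T\le(w-b)n$. So, by a union bound, Lemma 6 turns the statement "$R_k(m)\le wn$ for all $m\le n^2$" into the same statement for $(k/b^2,w-b)$.

Start from $(k,w)=(1,1)$. Apply this $\lceil(1-\delta)/b\rceil$ times, and then once more with $w=\delta$. This makes at most $1/b$ applications, so
$$R_{K_*}(m)\le(\delta-b)n\tag{3}$$
for all $m\le n^2$. Lemma 5 with $V=[n]$, $T=n^2$ and $u=\delta/2$ gives $L(n^2)\ge(1-\delta/2)n$. Since $L$ is nondecreasing, (3) holds for all later $m$ too. The failure probabilities allow a union bound over the at most $2n$ values $x=K$ and $x=n/h$.

Taking $x=K\ge K_*$ gives the first assertion. For $x=n/h$ we have $\ell K_*(h+1)\le2\ell n/K_*\le bn$. Hence
$$L(m+h)\le L(m)+R_{K_*}(m)+\ell K_*(h+1)\le L(m)+\delta n.$$
Here $\ell K_*(h+1)$ accounts for the small components hit during the $h$ steps, and for at most $\ell-1$ that are not hit.

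Now let $\ell$ be fixed and the rule merging. Put $\delta=\omega(n)$ and $h_0=\lceil\sqrt n\rceil$. Whp, for every $m\le n^2$, any two components of $G(m)$ of size at least $\delta n$ are joined by time $m+h_0$. Indeed, the failure probability is $O(n^4e^{-\delta^\ell h_0})$. Therefore
$$L_1(m+h_0)\ge L(m)-(\ell-1)\delta n\ge L(m+h_0)-\ell\delta n.$$
Before time $h_0$ we have $L=O(\sqrt n)$. From time $n^2$ on we have $L_1\ge n-(\ell+1)\delta n$. So $L-L_1\le(\ell+1)\omega(n)n$ at all times, which gives the remaining assertions. ∎

## 3. A doubling cascade

We describe a pair rule that repeatedly doubles the component sizes of about $\delta n$ vertices without creating a much larger component. As in [9], we control the process through $S_2$.

### The default move

The *default move* adds an allowed pair containing a vertex whose component is smallest among the $\ell$ offered. Let
$$\mu=\sum_{i\ge1}(N_{\ge i}/n)^{\ell-1}.$$
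This is the expected minimum of the component sizes of $\ell-1$ independent uniform vertices.

If a default move joins components of sizes $y\le z$, then $z=x_i$ and $y=\min_{j\ne i}x_j$ for some index $i$. The move increases $S_2$ by $2yz$ and $S_p$ by at most $2^pyz^{p-1}$. Summing over $i$, the expected contributions of a default move in one step are at most
$$2\ell\mu S_2/n\ \text{ to }S_2,\qquad 2^p\ell\mu S_p/n\ \text{ to }S_p.\tag{4}$$

### The cascade

Fix $A\ge1$ and an integer $p\ge6$. The parameters $\ell\ge3$, $\delta\in(0,1]$, $a,\gamma\ge0$ and the positive integers $k_0,j_0,J$ may depend on $n$. Put
$$k_j=2^jk_0,\qquad M_j=\frac{\delta n}{k_j},\qquad\lambda_j=\log(j+j_0),\qquad T_j=\left\lceil\frac{256\lambda_jn}{\delta k_j}\right\rceil.$$
We will have $j_0\to\infty$ and $M_J\to\infty$, so
$$T:=\sum_{j<J}T_j=O\!\left(\frac{\lambda_0n}{\delta k_0}\right).\tag{5}$$

Measure time from the start of the cascade. For $0\le j<J$, stage $j$ occupies the times $[t_j,t_{j+1}]$, where $t_0=0$ and $t_{j+1}=t_j+T_j$. The *blocks* of stage $j$ are the components of size at least $k_j$ at time $t_j$, and $V_j$ is their union. Define $V_J$ in the same way. Before each step of stage $j$, define two sets.

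- $Q$ consists of the vertices of $V_j$ whose current component has size less than $2k_j$.
- $P$ consists of $\lceil\delta n/64\rceil$ vertices of $V_j$ whose current components are smallest, or all of $V_j$ if it has fewer vertices.

If $v_1\in Q$ and $v_2\in P$, add $v_1v_2$. We call this a *voluntary* move. Otherwise make the default move.

Call a graph *calm* if $N_{\ge k_0}\le A\delta n$ and $\mu\le a+\gamma S_2/n$.

**Proposition 7.** *There is $c_0=c_0(A,p)>0$ with the following property. Suppose that*
$$j_0\to\infty,\qquad M_J\to\infty,\qquad\ell aT/n\to0,\qquad\ell\gamma\lambda_J\le c_0,\tag{6}$$
*and that the initial graph satisfies*
$$N_{\ge k_0}\ge\delta n,\qquad S_2\le A\delta nk_0,\qquad S_p\le A\delta nk_0^{p-1}.\tag{7}$$
*Let $\sigma\le T$ be a stopping time such that the graph is calm at all times before $\sigma$. Then whp, uniformly over the initial graph:*

*(i) for every $j$, we have $S_2\le20A\delta nk_j$ at all times $t\le\sigma$ in stage $j$;*

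*(ii) if $\sigma=T$, then $|V_J|\ge(1-j_0^{-1/2})\delta n$ and $L_1(T)\le k_JM_J^{2/p}$.*

*Proof.* Put $B=20A$. Say that there is an *alarm* at a time in stage $j$ if one of the following holds:

- (A1) the default moves of this stage have increased $S_2$ by more than $M_jk_j^2$ in total;
- (A2) $S_p>M_j^2k_j^p$;
- (A3) $|V_j|<\delta n/2$.

There is no alarm at time 0. Let $\sigma^*$ be the minimum of $\sigma$ and the first alarm time.

*Step 1: the bound $S_2\le BM_jk_j^2=B\delta nk_j$ holds at all times $t\le\sigma$ before the first alarm.* We use induction on time. At the start of stage $j$ we have $S_2\le BM_jk_j^2/2$, by (7) or by the bound for the previous stage.

The set $Q$ is a shrinking union of blocks that lie in distinct components. By calmness there are at most $AM_j$ blocks. Consider a voluntary move that joins two components. It removes the block of $v_1$ from $Q$.

If $P\subseteq Q$, the move removes two blocks from $Q$ and increases $S_2$ by at most $8k_j^2$. Such moves contribute at most $4AM_jk_j^2$ in total.

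If $P\not\subseteq Q$, then $|Q|<\delta n/64$, so there are at most $M_j/64$ such moves. By the choice of $P$, the component of $v_2$ has size at most $S_2/|V_j\setminus P|\le4Bk_j$. So each such move adds at most $16Bk_j^2$, and together they add at most $BM_jk_j^2/4$.

Including the default moves,
$$S_2\le(B/2+4A+B/4+1)M_jk_j^2\le BM_jk_j^2,$$
which completes the induction. The same analysis shows that, up to time $\sigma^*$, the voluntary moves of stage $j$ add at most $C_1M_jk_j^p$ to $S_p$, where $C_1=A(4B+2)^p$.

By Step 1, calmness and (6), at times before $\sigma^*$ in stage $j$ we have
$$\ell\mu T_j/n\le o(1)+257Bc_0\le2^{-p}/B,\tag{8}$$
provided $c_0$ is small enough. We now show that whp there is no alarm at time $\sigma^*$.

*Step 2: (A1).* Consider the default increments of $S_2$ in stage $j$, up to time $\sigma^*$. By (4) and (8), their conditional expectations sum to at most $M_jk_j^2/2$. Before $\sigma^*$ we have $L_1\le S_p^{1/p}\le M_j^{1/3}k_j$, so each increment is at most $2M_j^{2/3}k_j^2$. The associated martingale therefore has variance at most $M_j^{5/3}k_j^4$. By Chebyshev's inequality, (A1) occurs in stage $j$ by time $\sigma^*$ with probability at most $4M_j^{-1/3}$. These probabilities sum to $O(M_J^{-1/3})=o(1)$.

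*Step 3: (A2).* Let $Y_j=\mathbf 1_{\{\sigma^*>t_j\}}S_p(\min\{\sigma^*,t_{j+1}\})$ and $Y_{-1}=S_p(0)$. By (4), (8) and the discrete Gronwall inequality,
$$\mathbb EY_j\le e^{1/B}\bigl(\mathbb EY_{j-1}+C_1M_jk_j^p\bigr).$$
The quantity $M_jk_j^p$ grows by a factor $2^{p-1}$ per stage, while $e^{1/B}<2$. So $\mathbb EY_j=O(M_jk_j^p)$ uniformly in $j$. By Markov's inequality, (A2) occurs at time $\sigma^*$ with probability $O(\sum_jM_j^{-1})=o(1)$.

*Step 4: (A3).* Say that $v$ is *lost in stage $j$* if $\sigma^*\ge t_{j+1}$ and $v\in V_j\setminus V_{j+1}$. Such a vertex stays in $Q$ throughout the stage. While $v\in Q$ before time $\sigma^*$, the probability that $v_1$ lies in the block of $v$ and $v_2$ lies in $P$ outside that block is at least
$$\frac{k_j}n\left(\frac\delta{64}-\frac{2k_j}n\right)\ge\frac{\delta k_j}{128n}.$$
This event removes $v$ from $Q$. So $v$ is lost in stage $j$ with probability at most $e^{-2\lambda_j}=(j+j_0)^{-2}$, and these probabilities sum to $O(1/j_0)$. By Markov's inequality, whp at most a fraction $j_0^{-1/2}$ of $V_0$ is ever lost. This excludes (A3).

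Thus whp there is no alarm up to and including time $\sigma$. Step 1 gives (i). Step 4 and the absence of (A2) give (ii). ∎

## 4. Proof of Theorem 2

Fix an integer $p\ge\max\{6,3/\eta\}$. Put $x=n/h$ in part (a) and $x=n$ in part (b). For a small constant $c_1>0$, let
$$\delta=c_1(\log\log x)^{-1/(\ell-2)},\quad\varepsilon=100\delta,\quad k_0=\lfloor\varepsilon^{-2}/2\rfloor,\quad j_0=\lceil1/\delta\rceil,\quad i_0=\lceil\delta^{-1/2}\rceil.$$
Then $\delta\to0$ and $1/\delta=O(\log\log x)$.

Put $M=\delta^3h$ in (a) and $M=\delta^{-1/2}$ in (b). Let $J$ be least with $M_J\le M$. Since $M_0=\Theta(\delta^3n)$, we have $M_J>M/2\to\infty$ and $1\le J=O(\log x)$. Hence $\lambda_J\le(1+o(1))\log\log x$.

### The initial graph

First add $v_1v_2$ for a Poisson number of steps with mean $(1-\varepsilon)n/2$. The result is the binomial random graph with edge probability $1-e^{-(1-\varepsilon)/n}$.

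Janson and Luczak [4, Theorem 3.4 and Corollary 4.2] prove the following about this graph. If $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then for each fixed integer $q\ge2$ the ratio $S_q/(n\varepsilon^{3-2q})$ converges in probability to a positive constant. For $q=2,3,5$ the constants are $1,1,15$.

So for some $A=A(p)$, whp $S_q\le\frac A2\delta nk_0^{q-1}$ for $q=2,p$. The Cauchy–Schwarz inequality gives $S_3\le k_0S_2+(N_{\ge k_0}S_5)^{1/2}$. Hence whp $N_{\ge k_0}\ge\varepsilon n/61\ge\delta n$, and (7) holds.

The component size of a given vertex is stochastically dominated by the size of a Poisson(1) Galton–Watson tree. This is at least $i$ with probability $O(i^{-1/2})$. By Markov's inequality, whp $N_{\ge i_0}\le\delta^{1/5}n$. We condition on a graph with all these properties and run the cascade.

### Calmness

By (5), $T=O(n\delta\log(1/\delta))$. A step increases $N_{\ge i_0}$ by at most $2i_0$, so $N_{\ge i_0}\le2\delta^{1/5}n$ throughout the cascade.

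Let $f(z)=\min\{z/k_0,1\}$ and $U=\sum_C|C|f(|C|)$. Then
$$N_{\ge k_0}\le U,\qquad\sum_{i\le k_0}N_{\ge i}=k_0U,\qquad U(0)\le S_2(0)/k_0\le A\delta n/2.$$
Let $\sigma$ be the minimum of $T$ and the first time at which $U>A\delta n$. Split the sum defining $\mu$ at $i_0$ and at $k_0$, and use $\sum_iN_{\ge i}=S_2$. Before time $\sigma$ this gives
$$\mu\le i_0+2A\delta^{6/5}k_0+(A\delta)^{\ell-2}S_2/n.$$
So the graph is calm with $a=i_0+2A\delta^{6/5}k_0=O(\delta^{-4/5})$ and $\gamma=(A\delta)^{\ell-2}$. We have $aT/n\to0$, and $\ell\gamma\lambda_J\le c_0$ if $c_1$ is small. Thus Proposition 7 applies.

We claim that whp $\sigma=T$ and $U(T)\le A\delta n$. Joining components of sizes $y\le z$ increases $U$ by
$$z\bigl(f(y+z)-f(z)\bigr)+y\bigl(f(y+z)-f(y)\bigr).$$
This is zero if $y\ge k_0$, and each of the two terms lies between $0$ and $yf(z)$. So voluntary moves do not change $U$. As in (4), default moves contribute at most $2\ell\min\{\mu,k_0\}U/n$ per step in expectation.

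Stop at time $\sigma$, or earlier if the bound in Proposition 7(i) fails. The expected increase of $U$ up to that time is at most
$$2\ell A\delta\sum_{j<J}T_j\bigl(a+\min\{20A\gamma\delta k_j,\,k_0\}\bigr)=O(\delta n)\Bigl(\frac{aT}n+\sum_{j\ge0}\lambda_j\min\{\gamma,2^{-j}/\delta\}\Bigr).$$
Since $\gamma=O(\delta)$, splitting the last sum at $j=2\log_2(1/\delta)$ shows that it is $O(\delta\log^2(1/\delta))$. So the expected increase is $o(\delta n)$. Markov's inequality and Proposition 7(i) prove the claim.

Consequently, whp at the end of the cascade
$$|V_J|\ge(1-o(1))\delta n,\qquad N_{\ge k_0}\le A\delta n,\qquad L_1\le\delta nM_J^{-1+2/p}.\tag{9}$$
In particular, $V_J$ consists of at most $AM$ components.

### Part (a)

Since $h\ge\log n$, (9) gives $L_1\le2\delta^{-2}nh^{-1+2/p}\le n/h^{1-\eta}$. Now add $v_1v_2$ for $h$ steps. We have $AM=o(\delta^2h)$ and $\delta^2h\to\infty$. The last statement of Lemma 5, with $V=V_J$ and $u=\delta/4$, shows that whp $L_1\ge\delta n/2$ afterwards.

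### Part (b)

By (9), $L_1=o(\delta n)$. So we can split $V_J$ into two unions of components, $V'$ and $V''$, each of size at least $\delta n/3$. For the next $T'=\lceil\delta^{-11/4}\rceil$ steps, add $v_1v_2$ if both ends lie in $V'$ or both lie in $V''$. Otherwise make the default move.

We have $AM=o(\delta^2T')$. By Lemma 5 with $u=\delta/6$, whp each of $V'$ and $V''$ then has at least $\delta n/6$ vertices in a single component.

The first component meeting both $V'$ and $V''$ could only be created by a default move joining two components of size at least $k_0$. This requires all $\ell$ offered vertices to lie in components of size at least $k_0$. During these steps $N_{\ge k_0}\le A\delta n+2k_0T'\le2A\delta n$. So the probability of such a move is at most $T'(2A\delta)^\ell=o(1)$. Hence whp $L_2\ge\delta n/6$.

From then on always add $v_1v_2$. The graph almost surely becomes connected. The step after the last time with $L_2\ge\delta n/6$ must join the two largest components, so it increases $L_1$ by at least $\delta n/6$. ∎

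## 5. Proof of Theorem 3

**(a)** For $h=\lfloor2n^{2/3}\rfloor$ we have $\omega(n/h)^{\ell-2}=\theta^{(1+o(1))\ell_*}$. Hence $\omega(n/h)\le\theta^{1/(1-\eta)}+o(1)$, which is less than $\theta$ by a positive constant. Since $\ell\sqrt n=o(n)$, Theorem 1 gives the claim.

**(b)** By ignoring surplus vertices we may assume that $\ell=2\lfloor(1+\eta)\ell_*/2\rfloor$. Choose constants
$$\theta<\delta<\delta_1<\delta_2<\theta^{1/(1+\eta)}.$$
Put $k_0=\ell^2$, $j_0=\ell$, $p=20$ and $A=2^p/\delta$. Fix a set $W$ of $\lceil\delta_1n\rceil$ vertices.

Until $N_{\ge k_0}\ge\delta n$, proceed as follows. If one of the pairs $v_3v_4,\dots,v_{\ell-1}v_\ell$ lies in $W$ and joins distinct components of size less than $k_0$, add one such pair. Call this a *regular* step. Otherwise add $v_1v_2$ and call the step *exceptional*.

During this phase at least $(\delta_1-\delta)n$ vertices of $W$ lie in components of size less than $k_0$. So each step is exceptional with probability at most $\pi=e^{-\Omega(\ell)}$, independently of $v_1$ and $v_2$. There are fewer than $n$ regular steps. Hence whp the phase ends within $2n$ steps, of which $o(n)$ are exceptional.

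Write $S_q=\sum_v|C_v|^{q-1}$, where $C_v$ is the component of $v$. A regular step creates a component of size less than $2k_0$. Summing vertex by vertex, the initial value and all regular steps together contribute at most $n(2k_0)^{q-1}$ to $S_q$.

While $S_q\le2n(2k_0)^{q-1}$ holds for $q=2$ and $q=p$, exceptional steps contribute at most
$$\pi\,2^{q+1}S_2S_q/n^2=O(\pi k_0^q)=o(1)$$
to $S_q$ per step in expectation. By Markov's inequality for the stopped process, whp both bounds persist to the end of the phase. Thus (7) holds.

Now run the cascade, with $J$ chosen so that $n^{2/5}\le k_J<2n^{2/5}$. By (5), $\ell T/n\to0$. Throughout the cascade,
$$N_{\ge2}\le|W|+o(n)+2T\le\delta_2n.$$
So the graph is always calm with $a=1$ and $\gamma=\delta_2^{\ell-2}$. By the choice of $\delta_2$, we have $\gamma\le(\log\log n)^{-1-c}$ for some $c>0$. Since $\lambda_J\le(1+o(1))\log\log n$, condition (6) holds.

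Apply Proposition 7 with $\sigma=T$. Whp $|V_J|\ge(1-o(1))\delta n$ and $L_1\le2n^{2/5+3/50}\le\sqrt n$. The set $V_J$ consists of at most $n^{3/5}$ components. Add $v_1v_2$ for $\lfloor2n^{2/3}\rfloor$ further steps. Lemma 5 with $u=(\delta-\theta)/2$ gives $L_1\ge\theta n$ whp. ∎

## 6. Proof of Theorem 4

If (1) fails, then the tail $N_{\ge i}$ is almost constant over a long range of scales. We show that a frugal rule cannot empty such a range in the time available.

Put
$$\beta=\frac1{2\ell},\qquad b=\frac{\beta(\ell-2)}2\in(0,\tfrac14),\qquad\kappa=2b+\beta=\beta(\ell-1)<\tfrac12.$$
We choose constants $A$, $B$, $D$ and $1/\alpha$ in this order, each sufficiently large in terms of $\ell$ and the earlier ones. The letter $C$ denotes constants that depend only on $\ell$.

### Two likely events

Lemma 4 of [7] states the following. For $0<u\le1$, with probability at least $1-1/n$, for all $t\le n^2$ and $1\le i\le un/(16\log n)$,
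$$N_{\ge i}(t)\ge un\quad\Longrightarrow\quad L_1\bigl(t+\lceil4n/(u^{\ell-1}i)\rceil\bigr)>un/\ell^2.\tag{10}$$
Whp this holds simultaneously for all $u=2^{-j}\in[1/n,1]$.

Let $\Psi_k=n^{-1}\sum_v(1-e^{-|C_v|/k})$. Joining components of sizes $y$ and $z$ increases $n\Psi_k$ by
$$ye^{-y/k}(1-e^{-z/k})+ze^{-z/k}(1-e^{-y/k})\in[0,2k].\tag{11}$$
Consider all $k=K/D$ with $K\le n^{1/9}$ a positive integer, and all time intervals in $[0,4n]$. By Azuma's inequality, whp in every case the change in $\Psi_k$ differs from the sum of its conditional expected increments by at most $n^{-1/4}$.

We assume both events. The rest of the proof is deterministic.

### An extremal scale

Suppose that (1) fails at time $m$. Choose $K$ in the allowed range to maximize $K^\alpha N_{\ge K}(m)$, and put $w=N_{\ge K}(m)/n$. Then $wK^\alpha>2$. So $w>K^{-\alpha}$, and $K>2^{1/\alpha}$ is as large as we wish in terms of $A,B,D$. Since $L_1(m)\le n/K$, (10) with $u=i=1$ and $t=0$ gives $m\le4n$.

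Put
$$k=K/D,\qquad\Psi=\Psi_k,\qquad\tau=\frac A{kw^{\ell-1}},\qquad\zeta=e^{-B}w,$$
$$t_0=m-\lfloor\tau n\rfloor,\qquad t_1=m-\lceil n/K^2\rceil.$$
We have $1/K\le\tau\le ADK^{-1/2}w$. Also $m\ge wn/2$, since at most one edge is added per step. So $0\le t_0<t_1$.

For $t\in[t_0,t_1]$, put $\sigma=(m-t)/n\in[K^{-2},\tau]$ and $s=1/(\sigma w^{\ell-1})$. Then $s\ge k/A\ge1$. Let $x$ be the component size of a uniform vertex of $G(t)$. Below, $\mathbb P$ and $\mathbb E$ refer only to this vertex.

Monotonicity in time and the choice of $K$ give
$$\mathbb P(x\ge z)\le w\max\{1,(K/z)^\alpha\}\qquad(z>0).\tag{12}$$
For $z\le s$ this is at most $2w(s/z)^\alpha$, because $(AD)^\alpha\le2$. For $0<z\le K^{\ell+1}$ we also have
$$\mathbb P(x\ge z)\le2\max\Bigl\{\frac{\ell^2}K,\Bigl(\frac4{z\sigma}\Bigr)^{1/(\ell-1)}\Bigr\}\le\frac{2\ell^2}K+4w\Bigl(\frac sz\Bigr)^{1/(\ell-1)}.\tag{13}$$
Indeed, if the first inequality failed, we could take a dyadic $u$ between the maximum and twice the maximum. Then (10) with $i=\lceil z\rceil$ would give $L_1(m)>n/K$. This $i$ is allowed because $K^{\ell+2}\le n^{5/9}$.

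Call a component *huge* if its size exceeds $K^{\ell+1}$. By (13), huge components contain a fraction at most $C/K$ of the vertices. Integrating (12) below $s$ and (13) above $s$ gives
$$Z:=\mathbb E[x^\beta;\,x\le K^{\ell+1}]\le Cws^\beta+CK^{-1/3}\le Cws^\beta.\tag{14}$$
At time $t_0$ we have $s\le2k/A$. By the choice of $A$,
$$\Psi(t_0)\le k^{-\beta}Z+C/K\le CA^{-\beta}w+C/K\le w/2.\tag{15}$$

### The drift

Put $X=x/k$ and $I(t)=\mathbb E[X^{1-b}e^{-X}]$. Let $d_t$ be the conditional expectation of $\Psi(t+1)-\Psi(t)$.

By frugality, the indicator that the rule joins two components through $v_iv_j$ is at most
$$(x_ix_j)^{-b}\prod_{q\ne i,j}x_q^\beta.$$
For tuples that avoid the huge components, combine this with (11), the inequality $1-e^{-y}\le y^{b+\beta}$, and the independence of the entries. The other tuples contribute at most $2k\cdot C/K\le C$ to $nd_t$. We obtain
$$nd_t\le\ell^2k^{1-\kappa}Z^{\ell-1}I(t)+C.$$
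By (14),
$$d_t\le r_tI(t)+\frac Cn,\qquad\text{where }r_t=\frac Cn\,kw^{\ell-1}(\sigma kw^{\ell-1})^{-\kappa}.\tag{16}$$
These rates satisfy
$$r_t\le CK^2/n=o(1),\qquad\sum_{t_0\le t<t_1}r_t\le C\int_0^Az^{-\kappa}\,dz\le CA.\tag{17}$$

We next bound $I(t)$ in terms of $\Psi(t)$. By (12) and the choices of $D$ and $\alpha$,
$$\mathbb P(X\ge1/D)\le D^{2\alpha}w\le w+\zeta,\qquad\mathbb E[X^{1/2};X<1/D]\le2D^{2\alpha-1/2}w\le\zeta.$$
Consequently
$$0\le\mathbb E[e^{-X};X\ge1/D]=\mathbb P(X\ge1/D)-\Psi(t)+\mathbb E[1-e^{-X};X<1/D]\le w+2\zeta-\Psi(t).$$
Put $\Delta(t)=w+5\zeta-\Psi(t)$, which is positive. Splitting the expectation defining $I(t)$ at $X=1/D$ and at $X=B$ gives
$$I(t)\le\zeta+B^{1-b}\bigl(w+2\zeta-\Psi(t)\bigr)+2wB^{1-b}e^{-B}\le B^{1-b}\Delta(t).\tag{18}$$

### The contradiction

We have $\Psi(m)\ge w(1-e^{-D})$, and (11) gives $\Psi(m)-\Psi(t_1)\le4/K$. Using (16), (18) and the martingale estimate, for $t\in[t_0,t_1]$ we get
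$$\Delta(t)\le5\zeta+\Bigl(we^{-D}+\frac4K+n^{-1/4}+C\tau\Bigr)+B^{1-b}\sum_{t\le t'<t_1}r_{t'}\Delta(t').$$
The bracket is at most $\zeta$, by the choice of constants. Also $B^{1-b}r_t\le1/2$ for large $n$. Apply the discrete Gronwall inequality backwards from $t_1$, using (17). Together with (15), this gives
$$\frac w2\le\Delta(t_0)\le6\zeta\prod_{t_0\le t<t_1}(1-B^{1-b}r_t)^{-1}\le6w\exp\bigl(CAB^{1-b}-B\bigr).$$
Since $b>0$, this is false when $B$ is large in terms of $A$ and $\ell$. This proves (1).

For (2), put $z=(L_1(m)+h)/n$. We may assume that $z\le1$. Then $K=\lfloor z^{-1/(3\ell)}\rfloor$ is allowed in (1). A component of $G(m+h)$ is a union of at most $h+1\le zn$ components of $G(m)$. Therefore
$$L_1(m+h)\le N_{\ge K}(m)+Kzn\le\bigl(4z^{\alpha/(3\ell)}+z^{8/9}\bigr)n\le5z^{\alpha/(3\ell)}n.\qquad∎$$
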